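\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\claw}{\textup{\textsc{Claw}}}
\newcommand{\cl}[3]{\claw^{#1}_{#2\rightarrow #3}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tight Quantum Query Bounds for Claw Functions With Any Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The claw detection problem asks whether two functions from $[n]$ to $[k]$ take a common value. We show that for all $n,k\geq2$ its quantum query complexity is $\Theta(\min\{n^{2/3},\,n^{1/2}k^{1/4}/\sqrt{\log k}\})$. This improves both the $O(n^{1/2+\varepsilon}k^{1/4})$ algorithm and the $\Omega(n^{1/2}k^{1/6})$ lower bound of Ambainis, Balodis and Iraids. We also determine, up to a constant factor, the complexity of detecting a value common to $r$ functions. It is $\Theta(\min\{n^{3/4}/\sqrt{\log n},\,n^{1/2}k^{1/4}\})$ for $r=3$ and $\Theta(\min\{n^{3/4},\,n^{1/2}k^{1/4}\})$ for every fixed $r\geq4$.
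\end{abstract}

\section{Introduction}

The input of the $\claw$ problem consists of two lists of length $n$ over an alphabet of size $k$, and the task is to decide whether some symbol occurs in both. A list may repeat symbols, and for $k<n$ it has to. We study how the complexity depends on $k$, both for two lists and for any fixed number $r$ of lists.

Claw detection is a subroutine in quantum algorithms for subset sum and for string problems \cite{BJLM13,LS20}. Claws of several functions appear in the search for multicollisions \cite{HSTX19}.

The first quantum bounds for two lists, $O(n^{3/4})$ and $\Omega(n^{1/2})$, are due to Buhrman et al.\ \cite{BDH05}. For $k\geq n$ the complexity turned out to be $\Theta(n^{2/3})$, with the upper bound coming from quantum walks \cite{Amb07,CE05,Tan09} and the lower bound from the collision problem \cite{AS04,Amb05,Zha05}. In 2021 Ambainis, Balodis and Iraids \cite{ABI21} took up the case $k<n$. They proved the bounds $O(n^{1/2+\varepsilon}k^{1/4})$ and $\Omega(n^{1/2}k^{1/6})$, and asked whether $\Omega(n^{2/3})$ queries are needed for $k=n^{2/3}$. In 2024 Tani \cite{Tan24} extended their lower bound to lists of unequal lengths and left the tight bound for small ranges open.

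For $r\geq3$ lists, quantum walks give $O(n^{r/(r+1)})$ \cite{Amb07,CE05,Tan09}. The related $r$-distinctness problem has complexity $\Theta(n^{3/4-1/(4(2^r-1))})$. Belovs found the algorithm in 2012 \cite{Bel12b} and the lower bound in 2026 \cite{Bel26}. Ambainis, Kokainis and Vihrovs \cite{AKV26} then gave an elementary proof of the lower bound that needs only $n$ symbols. This lower bound passes to claws of $r$ lists with $k\geq n+2$ by splitting the input at random. The algorithm, however, uses the fact that a negative input has fewer than $r$ copies of each symbol, which is false for claws.

Write $[n]=\{1,\dots,n\}$, and let $Q(f)$ be the number of quantum queries needed to compute $f$ with error at most $1/3$. An input is a table $x\in[k]^{[r]\times[n]}$, where $x_{j,a}$ is entry $a$ of list $j$. Put $S_{j,v}(x)=\{a\in[n]\mid x_{j,a}=v\}$ and
\[
\cl{r}{n}{k}(x)=\begin{cases}
1, & \text{if }\exists v\in[k]\ \forall j\in[r]\ \ S_{j,v}(x)\neq\emptyset,\\
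0, & \text{otherwise.}
\end{cases}
\]
Throughout, $r\geq2$ is fixed, $n,k\geq2$, and implied constants depend only on $r$.

We prove that
\[
Q(\cl{r}{n}{k})=\Theta\big(n^{1/2}K^{1/4}\big),\qquad\text{where}\quad
K=\begin{cases}
\min\{k/\ln^2k,\ n^{2/3}\}, & r=2,\\
\min\{k,\ n/\ln^2n\}, & r=3,\\
\min\{k,\ n\}, & r\geq4.
\end{cases}
\]
In particular, $Q(\cl{2}{n}{n^{2/3}})=\Theta(n^{2/3}/\sqrt{\log n})$. So the question of \cite{ABI21} has a negative answer, although the exponent proposed there is correct. The complexity for two lists reaches $\Theta(n^{2/3})$ exactly when $k=\Omega(n^{2/3}\log^2n)$. It also follows that for every $r\geq3$ and $k\geq n$, detecting a claw of $r$ lists is polynomially harder than $r$-distinctness. Section~\ref{sec:results} contains the algorithms and Section~\ref{sec:lower} the lower bound.

\section{Results}\label{sec:results}

\begin{thm}\label{thm:upper}
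For every fixed $r\geq2$ and all $n,k\geq2$, we have $Q(\cl{r}{n}{k})=O(n^{1/2}K^{1/4})$.
\end{thm}

We use the dual adversary bound in the following form \cite{LMRSS11}. Let $f:\mathcal D\to\{0,1\}$ with $\mathcal D\subseteq[k]^N$. Suppose that there are vectors $u_{x,i}$ for $x\in f^{-1}(1)$ and $u'_{y,i}$ for $y\in f^{-1}(0)$ such that, for all such $x$ and $y$,
\begin{equation}\label{eq:adv}
\sum_{i:\,x_i\neq y_i}\ip{u_{x,i}}{u'_{y,i}}=1,\qquad
\sum_i\|u_{x,i}\|^2\leq W,\qquad\sum_i\|u'_{y,i}\|^2\leq W.
\end{equation}
Then $Q(f)=O(W)$.

The first lemma produces such vectors from a Euclidean embedding of the inputs. Its two conditions play the roles of the setup stage and the certificate stage in Belovs's learning graphs \cite{Bel12a,Bel12b}. The proof rests on the classical Fourier representation of the Gaussian kernel \cite{Sch38}.

\begin{lem}\label{lem:embed}
Let $f$ be as above, and let $\Phi$ map $\mathcal D$ to a Euclidean space. For a real affine function $\ell$ on this space, put $|\ell|_x^2=\ell(\Phi(x))^2+\|\nabla\ell\|^2$. Suppose that there are affine functions $\ell_{x,i}$ for $x\in\mathcal D$ and $\beta_{x,i}$ for $x\in f^{-1}(1)$ such that
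\begin{align}
\sum_{i:\,x_i\neq y_i}\big(\ell_{x,i}(\Phi(y))+\ell_{y,i}(\Phi(x))\big)&=\|\Phi(x)-\Phi(y)\|^2,\label{eq:setup}\\
\sum_{i:\,x_i\neq y_i}\beta_{x,i}(\Phi(y))&=1\label{eq:check}
\end{align}
whenever $f(x)=1$ and $f(y)=0$. If all the \emph{costs} $\sum_i|\ell_{x,i}|_x^2$ and $\sum_i|\beta_{x,i}|_x^2$ are at most $C$, then $Q(f)=O(\sqrt{NC})$.
\end{lem}

\begin{proof}
Let $g$ be a standard Gaussian vector in the space. We regard complex random variables as vectors with the inner product $\E[\overline XY]$. For $0<t\leq1$ and an affine function $\ell$, define
\[
\Psi_t(x)=e^{\ii\sqrt{2t}\,\ip{g}{\Phi(x)}},\qquad
\Psi_t(x,\ell)=\Big(\ell(\Phi(x))+\frac{\ii\ip{g}{\nabla\ell}}{\sqrt{2t}}\Big)\Psi_t(x).
\]
Then $\|\Psi_t(x)\|=1$ and $\|\Psi_t(x,\ell)\|^2\leq|\ell|_x^2/t$. Let $d=\|\Phi(x)-\Phi(y)\|^2$. The identities $\E\,e^{\ii\ip gw}=e^{-\|w\|^2/2}$ and $\E\,\ip g\alpha e^{\ii\ip gw}=\ii\ip\alpha we^{-\|w\|^2/2}$ give
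\[
\ip{\Psi_t(x,\ell)}{\Psi_t(y)}
=\big(\ell(\Phi(x))+\ip{\nabla\ell}{\Phi(y)-\Phi(x)}\big)e^{-td}
=\ell(\Phi(y))\,e^{-td}.
\]
Set $\lambda=(N/C)^{1/4}$ and
\begin{align*}
u_{x,i}&=\lambda\Psi_1(x,\beta_{x,i})\oplus\big(\lambda t^{1/4}\Psi_t(x,\ell_{x,i})\big)_t\oplus\big(\lambda^{-1}t^{-1/4}\Psi_t(x)\big)_t,\\
u'_{y,i}&=\lambda^{-1}\Psi_1(y)\oplus\big(\lambda^{-1}t^{-1/4}\Psi_t(y)\big)_t\oplus\big(\lambda t^{1/4}\Psi_t(y,\ell_{y,i})\big)_t.
\end{align*}
The last two summands are functions of $t$, with the inner product integrated over $(0,1]$. By \eqref{eq:setup} and \eqref{eq:check},
\[
\sum_{i:\,x_i\neq y_i}\ip{u_{x,i}}{u'_{y,i}}=e^{-d}+\int_0^1d\,e^{-td}\,\mathrm dt=1.
\]
Since $\int_0^1t^{-1/2}\,\mathrm dt=2$, the norm bounds in \eqref{eq:adv} hold with $W=5\sqrt{NC}$. There are finitely many vectors, so they lie in a finite-dimensional space.
\end{proof}

The second lemma is the source of the logarithmic savings. It embeds the set $S$ of positions occupied by one symbol. Each position of $S$ gets a weight $h(|S|)$, which fades from $1$ to $0$ over $\ln M$ scales of $|S|$. This is the logarithmic cutoff familiar from potential theory in the plane.

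\begin{lem}\label{lem:cutoff}
For every real $M\geq3$ there are real vectors $\varphi_S,\xi_S$ for $S\subseteq[n]$ and $\eta_a$ for $a\in[n]$ such that
\begin{enumerate}
\item[(a)] $\|\varphi_S-\varphi_{S'}\|^2=|S\setminus S'|\,\ip{\xi_S}{\varphi_{S'}}+|S'\setminus S|\,\ip{\xi_{S'}}{\varphi_S}$ for all $S,S'$;
\item[(b)] $\ip{\eta_a}{\varphi_\emptyset}=1$, and $\ip{\eta_a}{\varphi_S}=0$ whenever $a\in S$;
\item[(c)] $\|\varphi_S\|\leq M$, \ $|S|\,\|\xi_S\|^2=O(1/\ln^2M)$, \ and $\|\eta_a\|=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta=1/\ln M<1$ and
\[
h(z)=\delta\ln\frac{z+M}{z+1}.
\]
This function is analytic for $\operatorname{Re}z>-1$ and tends to $0$ at infinity. We have $h(0)=1$, $0<h(m)\leq1$ for $m\geq0$, and $h(m)\leq\delta$ for $m\geq M$. Also,
\begin{equation}\label{eq:hprime}
|h'(z)|=\frac{\delta(M-1)}{|z+M|\,|z+1|}\leq\frac{\delta}{|z+1|}\qquad\text{for }\operatorname{Re}z\geq0.
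\end{equation}

Let $H$ be the real vector space of functions that are analytic for $\operatorname{Re}z>-1$, real on the real axis, and $O(1/|z|)$ at infinity. Equip it with the inner product $\ip FG=\frac1{2\pi}\int_\R F(\ii y)\overline{G(\ii y)}\,\mathrm dy$, which is real by symmetry. Put $\gamma_0=0$ and $\gamma_m(z)=\sqrt2\,m/(z+m)$ for integers $m\geq1$. Cauchy's formula in the right half-plane gives $\ip F{\gamma_m}=\sqrt2\,mF(m)$ for $F\in H$. In particular, for $m+m'>0$,
\[
\ip{\gamma_m}{\gamma_{m'}}=\frac{2mm'}{m+m'},\qquad\|\gamma_m-\gamma_{m'}\|^2=\frac{(m-m')^2}{m+m'}.
\]
The functions
\[
F_m(z)=\frac{(h(m)-h(z))^2}{m-z}\quad(m\geq1),\qquad G(z)=\frac{1-h(z)}{z}
\]
have removable singularities and belong to $H$, and $F_m(m)=0$. Integrate \eqref{eq:hprime} along the real axis from $m$ to $|y|$ and then along a quarter circle to $\ii y$. This gives $|h(m)-h(\ii y)|\leq\delta(|\ln(|y|/m)|+\pi/2)$. Substituting $|y|=ms$, we get
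\begin{equation}\label{eq:Fnorm}
\|F_m\|^2\leq\frac{\delta^4}{\pi m}\int_0^\infty\frac{(|\ln s|+\pi/2)^4}{1+s^2}\,\mathrm ds=O(\delta^4/m).
\end{equation}
Integrating \eqref{eq:hprime} along the imaginary axis gives $|1-h(\ii y)|\leq\delta\operatorname{arsinh}|y|$, so $\|G\|=O(\delta)$.

We first construct an unbounded embedding into $\R^n\oplus H$. Let $\one_S$ be the indicator vector of $S$ and let $e_a=\one_{\{a\}}$. For $|S|=m$, define
\[
\hat\varphi_S=\big(h(m)\one_S,\ \delta\gamma_m\big),\quad
c_m=h(m)^2+\delta^2,\quad
\alpha_m=\Big(0,\ \frac{F_m}{\sqrt2\,\delta}-\frac{\delta\gamma_m}{m}\Big),\quad
\zeta_a=\Big(e_a,\ \frac G{\sqrt2\,\delta}\Big),
\]
with $\alpha_0=0$. Then $\|\hat\varphi_S\|^2=mc_m$ and $\|\zeta_a\|=O(1)$, and \eqref{eq:Fnorm} gives $m\|\alpha_m\|^2=O(\delta^2)$. If $a\in S$, then $\ip{\zeta_a}{\hat\varphi_S}=h(m)+mG(m)=1$.

Put $L(S,S')=c_m+\ip{\alpha_m}{\hat\varphi_{S'}}$. We claim that
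\begin{equation}\label{eq:hat}
\|\hat\varphi_S-\hat\varphi_{S'}\|^2=|S\setminus S'|\,L(S,S')+|S'\setminus S|\,L(S',S).
\end{equation}
If one of the sets is empty, this follows from $\hat\varphi_\emptyset=0$ and $\|\hat\varphi_S\|^2=mc_m$. Otherwise let $m'=|S'|$ and $s=|S\cap S'|$. Then
\[
L(S,S')=h(m)^2+m'F_m(m')+\delta^2\,\frac{m-m'}{m+m'}.
\]
Since $(m-s)m'-(m'-s)m=s(m-m')$, the right-hand side of \eqref{eq:hat} equals
\[
(m-s)h(m)^2+(m'-s)h(m')^2+s\big(h(m)-h(m')\big)^2+\delta^2\,\frac{(m-m')^2}{m+m'},
\]
also when $m=m'$. This is the left-hand side of \eqref{eq:hat}.

To make the embedding bounded, we apply a stereographic projection. Let
\[
\rho_S=\frac{M^2}{M^2+\|\hat\varphi_S\|^2},\qquad
\varphi_S=\rho_S\,(M,\hat\varphi_S),\qquad
\xi_S=\rho_S\,(c_m/M,\alpha_m),\qquad
\eta_a=(1/M,-\zeta_a).
\]
Expanding the products gives $\|\varphi_S\|^2=\rho_SM^2\leq M^2$ and
\begin{gather*}
\|\varphi_S-\varphi_{S'}\|^2=\rho_S\rho_{S'}\|\hat\varphi_S-\hat\varphi_{S'}\|^2,\qquad
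\ip{\xi_S}{\varphi_{S'}}=\rho_S\rho_{S'}L(S,S'),\\
\ip{\eta_a}{\varphi_S}=\rho_S\big(1-\ip{\zeta_a}{\hat\varphi_S}\big).
\end{gather*}
These imply (a) and (b). For (c) it remains to bound $\rho_S^2mc_m^2/M^2$. If $m<M$, this is at most $4/M\leq4\delta^2$. If $m\geq M$, it is at most $c_m\leq2\delta^2$, because $\rho_Smc_m\leq M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We apply Lemma~\ref{lem:embed} three times, with $N=rn$. Each time the Euclidean space is a direct sum of blocks indexed by symbols, and $w_v$ denotes block $v$ of a vector $w$. All affine functions that we do not specify are zero.

\medskip\noindent\emph{Part 1: $O(n^{1/2}\min\{k,n\}^{1/4})$ queries for every $r$.}
Let $p=\min\{k,n\}^{-1/2}$, and let $\sigma_v(x)\subseteq[r]$ be the set of lists that contain $v$. Each block has an orthonormal basis indexed by the subsets of $[r]$, and we set $\Phi(x)_v=\sqrt p\,e_{\sigma_v(x)}$. Thus $\|\Phi(x)-\Phi(y)\|^2$ is $2p$ times the number of $v$ with $\sigma_v(x)\neq\sigma_v(y)$. The indicator of any condition on $\sigma_v(y)$ is a linear function of $\Phi(y)$, and its gradient has squared norm at most $2^r/p$.

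For each $v$ and each $j\in\sigma_v(x)$, let $a=\min S_{j,v}(x)$. Take $\ell_{x,(j,a)}$ to be $2p$ times the indicator that $j$ is the least element of $\sigma_v(x)\triangle\sigma_v(y)$. When this condition holds, $y_{j,a}\neq v$. So each $v$ with $\sigma_v(x)\neq\sigma_v(y)$ contributes exactly one term $2p$ to the left-hand side of \eqref{eq:setup}, and the other symbols contribute nothing. At most $r\min\{k,n\}$ of these functions are nonzero, and they vanish at $\Phi(x)$. Their cost is therefore $O(p\min\{k,n\})=O(1/p)$.

For a positive $x$, fix a claw $x_{1,a_1}=\dots=x_{r,a_r}=v$. Take $\beta_{x,(j,a_j)}$ to be the indicator that $j$ is the least element of $[r]\setminus\sigma_v(y)$. For a negative $y$ exactly one $j$ satisfies this, and for it $y_{j,a_j}\neq v$. Hence \eqref{eq:check} holds, at cost $O(1/p)$. Lemma~\ref{lem:embed} gives $O(\sqrt{n/p})$ queries.

\medskip\noindent\emph{Part 2: $O(n^{1/2}k^{1/4}/\sqrt{\ln k})$ queries for $r=2$.}
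Use Lemma~\ref{lem:cutoff} with $M=\max\{3,\,k^{1/4}/\sqrt{\ln k}\}$, so that $\ln M=\Theta(\ln k)$. Write $A_v=S_{1,v}(x)$, and set
\[
\Phi(x)_v=\varphi_{A_v}/M,\qquad\ell_{x,(1,a)}(w)=\ip{\xi_{A_v}}{w_v}/M\quad\text{for }a\in A_v.
\]
Summing (a) over $v$ gives \eqref{eq:setup}. By (c) we have $\|\Phi(x)_v\|\leq1$, so the cost is at most
\[
\frac2{M^2}\sum_v|A_v|\,\|\xi_{A_v}\|^2=O\Big(\frac k{M^2\ln^2M}\Big)=O\Big(\frac{\sqrt k}{\ln k}\Big).
\]

For a positive $x$, fix a claw $x_{1,a}=x_{2,b}=v$, and set
\[
\beta_{x,(1,a)}(w)=M\ip{\eta_a}{w_v},\qquad\beta_{x,(2,b)}(w)=1-M\ip{\eta_a}{w_v}.
\]
Let $y$ be negative. If $y_{1,a}=v$, the first function vanishes at $\Phi(y)$ by (b). If $y_{2,b}=v$, then $S_{1,v}(y)=\emptyset$, and the second function vanishes at $\Phi(y)$ by (b). The two functions add up to $1$, so \eqref{eq:check} holds. Their cost is $O(M^2)=O(\sqrt k/\ln k)$, and Lemma~\ref{lem:embed} gives the claimed bound.

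\medskip\noindent\emph{Part 3: $O(n^{3/4}/\sqrt{\ln n})$ queries for $r=3$.}
We may assume that $n$ is large. As in \cite{ABI21}, we begin by sampling the frequent symbols.
\begin{enumerate}
\item Query $\lceil3n^{2/3}\ln n\rceil$ independent uniformly random entries of the first list. Let $V$ be the set of symbols seen.
\item Use Part 1 to test for a claw whose symbol is in $V$. To do so, replace the symbols outside $V$ by one new symbol in the first list and by another new symbol in the other lists.
\item Test for a claw whose symbol is outside $V$, under the promise that $|S_{1,v}(x)|\leq n^{1/3}$ for all $v\notin V$.
\end{enumerate}
We run both tests with error at most $1/10$ and accept if either accepts. The range in step 2 has size $|V|+2$, so the first two steps use $O(n^{2/3}\ln n)$ queries. A symbol with more than $n^{1/3}$ copies in the first list is missed with probability at most $n^{-3}$. Hence the promise fails with probability at most $n^{-2}$.

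For step 3, let $\mathcal D$ be the set of inputs that satisfy the promise. Put $p=n^{-1/2}\ln n$ and use Lemma~\ref{lem:cutoff} with $M=n^{1/20}$. There is a block for each $v\notin V$. For such a $v$, write $A=S_{1,v}(x)$ and $B=S_{2,v}(x)$, and let $A',B'$ be the corresponding sets for $y$. Define $\Phi(x)_v=\sqrt p\,\one_A\otimes(1,\varphi_B)$. Then
\[
\frac{\|\Phi(x)_v-\Phi(y)_v\|^2}p=|A\setminus A'|(1+\|\varphi_B\|^2)+|A'\setminus A|(1+\|\varphi_{B'}\|^2)+|A\cap A'|\,\|\varphi_B-\varphi_{B'}\|^2.
\]
By (a), condition \eqref{eq:setup} holds with
\[
\ell_{x,(1,a)}(w)=p(1+\|\varphi_B\|^2)\ \text{ for }a\in A,\qquad
\ell_{x,(2,b)}(w)=\sqrt p\,\ip{\one_A\otimes(0,\xi_B)}{w_v}\ \text{ for }b\in B.
\]
The functions of the first kind are constant, and their total cost is $O(np^2M^4)=O(n^{1/5}\ln^2n)$. The promise implies $p|A|M^2\leq1$ for large $n$. So the functions of the second kind for one symbol cost at most
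\[
|B|\cdot p|A|\,\|\xi_B\|^2\,(1+p|A|M^2)=O(p|A|/\ln^2n).
\]
The sum over all symbols is $O(pn/\ln^2n)=O(\sqrt n/\ln n)$.

For a claw $x_{1,a}=x_{2,b}=x_{3,c}=v\notin V$, put
\[
\lambda_1(w)=\ip{e_a\otimes(1,0)}{w_v}/\sqrt p,\qquad\lambda_2(w)=\ip{e_a\otimes(0,\eta_b)}{w_v}/\sqrt p.
\]
Their values at $\Phi(y)$ are $1$ and $\ip{\eta_b}{\varphi_{B'}}$ if $a\in A'$, and both are $0$ otherwise. Take
\[
\beta_{x,(1,a)}=1-\lambda_1,\qquad\beta_{x,(2,b)}=\lambda_2,\qquad\beta_{x,(3,c)}=\lambda_1-\lambda_2.
\]
These functions add up to $1$. For a negative $y$, each of them vanishes at $\Phi(y)$ if $y$ has the symbol $v$ at the corresponding position. For the second function this is (b). For the third, $y_{3,c}=v$ forces $A'=\emptyset$ or $B'=\emptyset$, and in either case $\lambda_1$ and $\lambda_2$ agree at $\Phi(y)$. Thus \eqref{eq:check} holds, at cost $O(1/p)=O(\sqrt n/\ln n)$. By Lemma~\ref{lem:embed}, step 3 takes $O(n^{3/4}/\sqrt{\ln n})$ queries.

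\medskip
The three parts and the known bound $Q(\cl2nk)=O(n^{2/3})$ \cite{Tan09} prove the theorem.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal, including its logarithmic factors.

\begin{thm}\label{thm:lower}
For every fixed $r\geq2$ and all $n,k\geq2$, we have $Q(\cl rnk)=\Omega(n^{1/2}K^{1/4})$.
\end{thm}

We plant a claw and follow an $r$-th order difference of the algorithm's states. This refinement of the hybrid method \cite{BBBV97} is due to Ambainis, Kokainis and Vihrovs \cite{AKV26}, and the recurrence \eqref{eq:rec} below is theirs. The new part is the estimate for the differences of order $r-1$. We hide the planted symbol among symbols of all multiplicities up to some $M$. We then raise its multiplicity one copy at a time, until a single copy can have only a small effect on the state.

Fixing all lists but the first to be constant leaves unstructured search, so $Q(\cl rnk)=\Omega(\sqrt n)$ \cite{BBBV97}. This settles $k=2$, and from now on $\kappa=k-2\geq1$. By repetition and padding, it suffices to consider an algorithm with error at most $4^{-r-1}$ that makes $T\geq\sqrt n$ queries. Its states satisfy $\psi_{t+1}(x)=U_{t+1}O_x\psi_t(x)$, where $\psi_0$ and the unitaries $U_t$ do not depend on $x$. Let $P_{j,a}$ project onto the query index $(j,a)$. The oracle $O_x$ commutes with $P_{j,a}$, and $O_xP_{j,a}$ depends only on $x_{j,a}$. We put $\tau=T^2/n\geq1$ and have to show that $\tau^2=\Omega(K)$.

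A \emph{request} of \emph{shape} $\mu\in\mathbb Z_{\geq0}^r$ is a tuple $A=(A_1,\dots,A_r)$ of sequences $A_j\in[n]^{\mu_j}$. If every symbol $v\in[\kappa]$ makes a request, we obtain an input as follows. The entry $x_{j,a}$ is the least $v$ whose $j$-th sequence contains $a$. If there is no such $v$, then $x_{j,a}$ is $k-1$ for $j=1$ and $k$ for $j>1$. These two filler symbols never form a claw.

Let $M\geq2$ be an integer, to be chosen later. No implied constant below depends on $M$. Let $\mathcal M$ be the set of nonzero shapes in $\{0,\dots,M\}^r$ that have a zero coordinate and whose nonzero coordinates differ by at most $1$. For each $m$, at most $3^r$ of them have maximum $m$. Put $c=1/(2r3^r)$ and
\[
Z_s=\sum_{m=1}^Mm^{-s/2},\qquad
\pi_m=c\,\min\Big\{\frac{m^{-r/2}}{Z_r},\ \frac n\kappa\cdot\frac{m^{-(r+1)/2}}{Z_{r-1}}\Big\},\qquad
R=\frac{Z_r^2}\kappa+\frac{Z_{r-1}^2}n.
\]
Summing over $m\in[M]$, we have
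\begin{equation}\label{eq:weights}
3^r\sum_m\pi_m\leq1,\qquad\kappa\,3^r\sum_mrm\pi_m\leq\frac n2,\qquad\sum_m\frac1{\kappa\pi_mm^r}\leq\frac Rc.
\end{equation}
A \emph{random request} has shape $\mu\in\mathcal M$ with probability $\pi_{\max\mu}$ and shape $0$ with the remaining probability. Its entries are independent and uniform in $[n]$. By \eqref{eq:weights} this is a probability distribution, and $\kappa$ random requests have at most $n/2$ entries in total in expectation.

Choose a symbol $v\in[\kappa]$ uniformly, and let all other symbols make independent random requests. We call these choices the \emph{background}. Let $\psi_t(A)$ and $O_A$ be the state and the oracle on the input obtained when $v$ requests $A$. In the rest of the section, $|X|$ is the length of a vector $X$, and $\|X\|^2=\E|X|^2$. This expectation is over the background and over uniformly random entries of $A$, whose shape is fixed.

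For $\mu\in\mathcal M$ with $\mu_j\geq1$ and a request $A$ of shape $\mu-e_j$, let $A+a$ be $A$ with $a$ appended to $A_j$. Define
\[
D^{\mu,j}_t(A)=\frac1n\sum_{a\in[n]}\psi_t(A+a)-\psi_t(A).
\]

\begin{lem}\label{lem:energy}
For every $t\leq T$, we have $\displaystyle\sum_{\mu\in\mathcal M}\ \sum_{j:\,\mu_j\geq1}\kappa\,\pi_{\max\mu}\,\mu_j\,\|D_t^{\mu,j}\|^2\leq4\tau$.
\end{lem}

\begin{proof}
Call an entry of a request \emph{essential} if deleting it changes the input. Let $\chi$ indicate that the appended entry of $A+a$ is essential, and put $q_s^{\mu,j}=\E\big[\chi\,|P_{j,a}\psi_s(A+a)|^2\big]$, with $a$ uniform. We have $D_0^{\mu,j}=0$ and
\[
D_{s+1}^{\mu,j}(A)=U_{s+1}\Big(O_AD_s^{\mu,j}(A)+\frac1n\sum_a(O_{A+a}-O_A)\psi_s(A+a)\Big).
\]
The term with index $a$ lies in the range of $P_{j,a}$ and has length at most $2\chi\,|P_{j,a}\psi_s(A+a)|$. These terms are orthogonal, so $\|D_{s+1}^{\mu,j}\|\leq\|D_s^{\mu,j}\|+2(q_s^{\mu,j}/n)^{1/2}$. By the Cauchy--Schwarz inequality,
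\begin{equation}\label{eq:hybrid}
\|D_t^{\mu,j}\|^2\leq\frac{4T}n\sum_{s<T}q_s^{\mu,j}.
\end{equation}

Now let all $\kappa$ symbols make independent random requests, and let $x$ be the resulting input. Each position $(j,a)$ is named by at most one essential entry. So the sum of $|P_{j,a}\psi_s(x)|^2$ over all essential entries is at most $1$. Take the expectation of this sum, grouping the entries by symbol, shape and list. The $\mu_j$ entries of one sequence contribute equally, because their order does not affect $x$. We obtain
\[
\sum_{\mu,j}\kappa\,\pi_{\max\mu}\,\mu_j\,q_s^{\mu,j}\leq1
\]
for every $s$. Together with \eqref{eq:hybrid}, this proves the lemma.
\end{proof}

Let $a_1,\dots,a_r\in[n]$ be uniform, independent of each other and of the background. For $I\subseteq[r]$, let $a_I$ be the request of shape $\one_I$ whose $j$-th sequence is $(a_j)$ for $j\in I$. For $J\subseteq[r]$, define
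\[
\Delta_t^J=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\psi_t(a_I).
\]

\begin{lem}\label{lem:diff}
If $|J|=r-1$ and $t\leq T$, then $\|\Delta_t^J\|^2=O(\tau R+1/M)$.
\end{lem}

\begin{proof}
Let $E_j$ be the operator that averages over $a_j$, and let $\Pi=\prod_{j\in J}(1-E_j)$. The $E_j$ are commuting orthogonal projections, so
\begin{equation}\label{eq:split}
\|\Delta_t^J\|^2\leq\|\Pi\Delta_t^J\|^2+\sum_{j\in J}\|E_j\Delta_t^J\|^2.
\end{equation}
Pairing $I$ with $I\setminus\{j\}$ writes $E_j\Delta_t^J$ as a signed sum of the vectors $D_t^{\one_I,j}(a_{I\setminus\{j\}})$ with $j\in I\subseteq J$. By Lemma~\ref{lem:energy} and \eqref{eq:weights}, each of them has squared norm at most $4\tau/(\kappa\pi_1)=O(\tau R)$. This bounds the sum in \eqref{eq:split}. Moreover, $\Pi\Delta_t^J=\Pi\psi_t(a_J)$, because every other term of $\Delta_t^J$ is independent of some $a_j$ with $j\in J$. It remains to bound $\Pi\psi_t(a_J)$.

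Let $\mu$ be a shape with support $J$. Let $F$ be a vector-valued function of the background and of a request $A$ of shape $\mu$, invariant under reordering each $A_j$. Define $\Gamma F$ by setting the first entry of $A_j$ to $a_j$ for each $j\in J$, averaging over the other entries of $A$, and applying $\Pi$. Then
\begin{equation}\label{eq:bessel}
\|\Gamma F\|^2\prod_{j\in J}\mu_j\leq\|F\|^2.
\end{equation}
To see this, select one entry from each $A_j$ with $j\in J$. Consider the functions that depend on $A$ only through the selected entries and have mean zero in each of them. Different selections give orthogonal subspaces, as in the Hoeffding decomposition \cite{Hoe48}. By symmetry, the projection of $F$ on each of these $\prod_{j\in J}\mu_j$ subspaces has norm $\|\Gamma F\|$. So \eqref{eq:bessel} is Bessel's inequality.

Let $g_\mu=\Gamma\psi_t$, where $\psi_t$ is restricted to requests of shape $\mu$. Then $g_{\one_J}=\Pi\psi_t(a_J)$, and \eqref{eq:bessel} gives $\|g_{M\one_J}\|^2\leq M^{1-r}\leq1/M$. Walk from $\one_J$ to $M\one_J$, increasing the coordinates in $J$ by one in cyclic order. This walk stays in $\mathcal M$. For each $m=2,\dots,M$ it has $r-1$ steps $\mu-e_j\to\mu$ with $\mu_j=\max\mu=m$. In such a step, all coordinates of $\mu-e_j$ in $J$ are at least $m/2$. Appending an entry does not change the first entry of $A_j$, so $g_\mu-g_{\mu-e_j}=\Gamma D_t^{\mu,j}$. By \eqref{eq:bessel},
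\[
\|g_\mu-g_{\mu-e_j}\|^2\leq\Big(\frac2m\Big)^{r-1}\|D_t^{\mu,j}\|^2
=\frac{2^{r-1}}{\kappa\pi_mm^r}\cdot\kappa\,\pi_m\,\mu_j\,\|D_t^{\mu,j}\|^2.
\]
Add the norms of the steps and apply the Cauchy--Schwarz inequality, Lemma~\ref{lem:energy} and \eqref{eq:weights}:
\[
\|g_{\one_J}-g_{M\one_J}\|^2\leq\sum_{m=2}^M\frac{(r-1)2^{r-1}}{\kappa\pi_mm^r}\cdot4\tau=O(\tau R).
\]
Hence $\|g_{\one_J}\|^2=O(\tau R+1/M)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $v$ requests $a_I$ with $I\neq[r]$, then every shape has a zero coordinate and the input has no claw. The background has at most $n/2$ entries in expectation. So with probability at least $1/2$ it names none of the positions $(j,a_j)$, and then the request $a_{[r]}$ creates a claw. In this event, the accepting component of $\psi_T(a_{[r]})$ has length at least $1-2^{-r-1}$. For each of the other $2^r-1$ states $\psi_T(a_I)$, it has length at most $2^{-r-1}$. Thus $|\Delta_T^{[r]}|\geq1/2$ with probability at least $1/2$, and
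\begin{equation}\label{eq:final}
\|\Delta_T^{[r]}\|^2\geq1/8.
\end{equation}

Write $O_I$ for $O_{a_I}$, and let $V_j=O_{[r]}-O_{[r]\setminus\{j\}}$. Then $V_j=V_jP_{j,a_j}$, and $V_j$ has operator norm at most $2$. The planted positions lie in different lists, so $O_I=O_{[r]}-\sum_{j\notin I}V_j$. Substituting this into the definition of $\Delta_{t+1}^{[r]}$ gives
\begin{equation}\label{eq:rec}
\Delta_{t+1}^{[r]}=U_{t+1}\Big(O_{[r]}\Delta_t^{[r]}+\sum_{j=1}^rV_j\Delta_t^{[r]\setminus\{j\}}\Big).
\end{equation}
The vector $\Delta_t^{[r]\setminus\{j\}}$ does not depend on $a_j$. Therefore
\[
\|V_j\Delta_t^{[r]\setminus\{j\}}\|\leq2\,\|P_{j,a_j}\Delta_t^{[r]\setminus\{j\}}\|=\frac2{\sqrt n}\,\|\Delta_t^{[r]\setminus\{j\}}\|.
\]
Since $\Delta_0^{[r]}=0$, Lemma~\ref{lem:diff} and \eqref{eq:rec} yield $\|\Delta_T^{[r]}\|^2=O(\tau(\tau R+1/M))$. By \eqref{eq:final}, there is a constant $C\geq1$, depending only on $r$, such that
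\[
1\leq C\,(\tau^2R+\tau/M).
\]
Choose $M=\lceil2C\tau\rceil$. Then $\tau^2R\geq1/(2C)$, so
\[
\tau Z_r=\Omega(\sqrt k)\qquad\text{or}\qquad\tau Z_{r-1}=\Omega(\sqrt n).
\]
For this $M$ we have $Z_1=O(\sqrt\tau)$, $Z_2=O(\ln(2\tau))$, and $Z_s=O(1)$ for $s\geq3$. Note also that for $u\geq2$, the bound $\tau\ln(2\tau)=\Omega(\sqrt u)$ implies $\tau^2=\Omega(u/\ln^2u)$. Indeed, either $\tau\geq\sqrt u$ or $\ln(2\tau)=O(\ln u)$. The two alternatives therefore become
\[
\begin{array}{llll}
r=2:&\tau^2=\Omega(k/\ln^2k)&\text{or}&\tau^2=\Omega(n^{2/3}),\\[2pt]
r=3:&\tau^2=\Omega(k)&\text{or}&\tau^2=\Omega(n/\ln^2n),\\[2pt]
r\geq4:&\tau^2=\Omega(k)&\text{or}&\tau^2=\Omega(n).
\end{array}
\]
In every case $\tau^2=\Omega(K)$, and so $T=\sqrt{n\tau}=\Omega(n^{1/2}K^{1/4})$.
\end{proof}

\section{Open Problems}

What is the complexity, up to a constant factor, when the lists have different lengths, as in \cite{Tan24}? How does it depend on $r$ when $r$ grows with $n$? The constants in our proofs are exponential in $r$. Theorem~\ref{thm:upper} counts only queries, and we do not know whether its bounds can be attained with a comparable number of gates. Finally, the proof of Theorem~\ref{thm:lower} works with quantum states and does not bound approximate degree. Does the approximate degree of $\cl rnk$ have the same order, logarithms included?

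\end{document}
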